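\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[A short proof of Fock-space localization]{A short proof of low-energy Fock-space localization for attractive hard-core particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beaud and Warzel proved that attractive hard-core particles on a chain are localized at low energies and strong disorder, uniformly in the particle number. We give a short, self-contained proof of their theorem, in a larger energy range. A weighted $\ell^1$ inequality, obtained by summing the eigenvalue equation, replaces both the Combes-Thomas estimate and the counting of configurations. A single boundary identity then controls the Green function and the eigenfunctions.
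\end{abstract}

\maketitle

\section{Introduction}

Few interacting systems are known to be localized with bounds that do not deteriorate as particles are added. In the multi-particle theorems of \cite{AW09,CS09}, the constants depend on the particle number. For attractive hard-core particles on a chain, or equivalently for the random XXZ chain in its Ising phase, this dependence was removed at low energies by Beaud and Warzel \cite{BW} and, independently, by Elgart, Klein and Stolz \cite{EKS}. Elgart and Klein have since treated any fixed energy interval, with other methods and other notions of decay \cite{EK1,EK2,EK3}.

This note gives a short proof of the main theorem of \cite{BW}. The original argument has four parts:
\begin{itemize}
\item a Combes-Thomas estimate, proved by induction on the number of clusters;
\item summability estimates on configuration space;
\item a fractional moment bound for clustered configurations;
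\item relations between Green functions and eigenfunction correlators, imported from \cite{AW09,AWbook}.
\end{itemize}
We replace the first two parts by one weighted $\ell^1$ inequality, which also reduces the third to a geometric series. The fourth is not needed, because the identity behind the fractional moment bound represents the eigenfunctions as well. No result from localization theory is assumed.

\subsection{Model and assumptions}

Let $\Lambda=[-L,L]\cap\mathbb{Z}$ and $1\leqslant n\leqslant|\Lambda|$. The configurations of $n$ particles form the set
\[
\X:=\{\x=(x_1,\dots,x_n)\in\Lambda^n : x_1<\dots<x_n\},
\]
with distance $d(\x,\y):=\sum_j|x_j-y_j|$. We write $\x\sim\y$ if $d(\x,\y)=1$. A \emph{cluster} of $\x$ is a maximal run of consecutive occupied sites, and $k(\x)$ is the number of clusters. The set of \emph{clustered} configurations is $\Cl:=\{\x\in\X: k(\x)=1\}$. Each $\w\in\Cl$ is determined by $w_1$.

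For $g>1$ and $\lambda>0$, the Hamiltonian acts on $\ell^2(\X)$ by
\begin{equation}\label{eq:H}
(H\psi)(\x):=-\sum_{\y\sim\x}\psi(\y)+\Bigl(2g\,k(\x)+\lambda\sum_{j=1}^n\omega(x_j)\Bigr)\psi(\x).
\end{equation}
Our assumptions are those of \cite{BW}:
\begin{itemize}
\item[\textbf{A1}] The random variables $\omega(a)$, $a\in\Lambda$, are independent and identically distributed.
\item[\textbf{A2}] Their law has a bounded density $\varrho$ supported in $[0,\omega_{\max}]$.
\end{itemize}
In particular, $\varrho(t)\leqslant\kappa/(1+t^2)$ with $\kappa:=(1+\omega_{\max}^2)\|\varrho\|_\infty$.

For $b\in\mathbb{Z}$, let $H_b$ be the restriction of the matrix $H$ to $\X_b:=\{\x\in\X:x_1\geqslant b\}$. It depends only on the $\omega(a)$ with $a\geqslant b$, and $H_{-L}=H$. Functions on $\X_b$ are extended by zero to $\X$. We write $\delta_\x$ for the canonical basis vectors, and $\|\cdot\|$ and $\|\cdot\|_1$ for the $\ell^2$ and $\ell^1$ norms.

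\subsection{Main result}

Let $P_E$ be the projection onto the eigenspace of $H$ at $E$. The eigenfunction correlator of an interval $I$ is
\[
Q(\x,\y,I):=\sum_{E\in\sigma(H)\cap I}\bigl|\langle\delta_\x,P_E\,\delta_\y\rangle\bigr|.
\]
It is symmetric in $\x$ and $\y$. Its decay is measured by the symmetric function
\[
F_\mu(\x,\y):=
\begin{cases}
e^{-\mu|x_1-y_1|} & \text{if }\x,\y\in\Cl,\\[4pt]
\sum_{\w\in\Cl}e^{-\mu(d(\x,\w)+|w_1-y_1|)} & \text{if }\x\notin\Cl,\ \y\in\Cl,\\[4pt]
\sum_{\w,\vv\in\Cl}e^{-\mu(d(\x,\w)+|w_1-v_1|+d(\vv,\y))} & \text{if }\x,\y\notin\Cl.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Assume \textbf{A1} and \textbf{A2}. Let $g>1$ and $\mu>0$, and let $I\subset[0,4(g-e^{\mu}))$ be a compact interval. There are $\lambda_0,C\in(0,\infty)$ such that
\begin{equation}\label{eq:main}
\EE\bigl[Q(\x,\y,I)\bigr]\leqslant C\,F_\mu(\x,\y)
\end{equation}
for all $\lambda>\lambda_0$, all $n$ and $\Lambda$, and all $\x,\y\in\X$.
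\end{theorem}

Section~\ref{sec:l1} shows that a low-energy solution is controlled by its values on $\Cl$. Section~\ref{sec:fm} introduces a boundary kernel and bounds its fractional moments. Section~\ref{sec:ec} deduces the theorem. The two one-variable integrals used along the way are estimated in Appendix~\ref{app}.

\medskip
\noindent Three remarks on the statement:
\begin{enumerate}
\item Theorem~1.3 of \cite{BW} asserts \eqref{eq:main} for compact $I\subset[0,4g-12e^{\mu_{\mathrm T}})$ and $0<\mu<\mu_{\mathrm T}$. Since $4g-12e^{\mu_{\mathrm T}}<4(g-e^\mu)$, it is contained in Theorem~\ref{thm:main}, with the same rate $\mu$.
\item Taking $\mu$ small covers every $g>1$ and every compact interval below the two-cluster threshold $4(g-1)$. This range was reached in \cite{EKS} for a related correlator. That paper also treats large $g$ at fixed disorder, which we do not.
\item Assumption \textbf{A2} is used only through $\omega(a)\geqslant0$ and the bound $\varrho(t)\leqslant\kappa/(1+t^2)$.
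\end{enumerate}

\subsection{Relation to earlier proofs}

The closest work is \cite{BW}. From it we take the separate treatment of clustered and non-clustered configurations. We also take the idea of cutting configuration space at the leftmost particle and averaging over the potential at that site. The fractional moment method is due to Aizenman and Molchanov \cite{AM}.

Lemma~\ref{lem:l1} is an estimate of Agmon type \cite{Agmon}. It exploits the fact that the interaction dominates the degree of the configuration graph. The same fact underlies the $\ell^2$ Combes-Thomas bounds of \cite{EKS,FS,AFS}. The advantage of $\ell^1$ is that sums over configurations are bounded directly, so they never have to be counted.

The H\"older interpolation in Section~\ref{sec:ec} goes back to Aizenman \cite{A94}; see also \cite{Stolz}. Combining spectral averaging with a resolvent that is independent of the averaged variable is in the tradition of Simon and Wolff \cite{SW}. A related criterion for correlators of random unitaries is given in \cite{JSW}. In the present model, this step takes the place of \cite[Thm.~4.5]{AW09} in \cite{BW}, and of the Wegner estimates in \cite{EKS}.

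Both bounds in Lemma~\ref{lem:av} are known; see \cite{AW09,CH}. We derive them together from the classical proof of the Kolmogorov-Smirnov inequality for analytic functions with positive real part \cite{Duren}.

\section{Controlling non-clustered configurations}\label{sec:l1}

Fix $g$, $\mu$ and $I$ as in Theorem~\ref{thm:main}. Choose $\gamma>\mu$ so close to $\mu$ that
\[
D:=4(g-e^\gamma)-\max I>0,\qquad\text{and set}\qquad K:=1+\frac{2e^\gamma}{D}.
\]
The following bound is deterministic. It holds for every non-negative potential.

\begin{lemma}\label{lem:l1}
Let $E\in I$ and $b\in\mathbb{Z}$, and let $\psi\in\ell^2(\X_b)$ satisfy $(H_b-E)\psi=0$ on $\X_b\setminus\Cl$. Let $\theta:\X\to(0,\infty)$ satisfy $\theta(\uu)\leqslant e^\gamma\theta(\vv)$ whenever $\uu\sim\vv$. Then
\[
\sum_{\uu\in\X}\theta(\uu)|\psi(\uu)|\leqslant K\sum_{\w\in\Cl}\theta(\w)|\psi(\w)|.
\]
\end{lemma}

\begin{proof}
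Since $\omega\geqslant0$, the equation gives
\[
(2g\,k(\uu)-E)\,|\psi(\uu)|\leqslant\sum_{\vv\sim\uu}|\psi(\vv)|\qquad\text{for all }\uu\notin\Cl.
\]
(Outside $\X_b$ the left side is zero.) Multiply by $\theta(\uu)$ and sum over $\uu\notin\Cl$. A configuration $\vv$ has at most $2k(\vv)$ neighbors, because a particle can only hop outwards from an end of its cluster. Hence
\[
\sum_{\uu\notin\Cl}(2g\,k(\uu)-E)\,\theta(\uu)|\psi(\uu)|\leqslant2e^\gamma\sum_{\vv\in\X}k(\vv)\,\theta(\vv)|\psi(\vv)|.
\]
Move the terms with $\vv\notin\Cl$ to the left. For $k\geqslant2$ we have $2k(g-e^\gamma)-E\geqslant D$, so
\[
D\sum_{\uu\notin\Cl}\theta(\uu)|\psi(\uu)|\leqslant2e^\gamma\sum_{\w\in\Cl}\theta(\w)|\psi(\w)|.\qedhere
\]
\end{proof}

\section{Bound on the boundary kernel's fractional moments}\label{sec:fm}

Let $N_a$ be the projection onto the configurations in which the site $a$ is occupied. As a function of $t=\omega(a)$, each $H_b$ has the form $T+\lambda tN_a$. The next lemma, proved in Appendix~\ref{app}, averages over this one variable.

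\begin{lemma}\label{lem:av}
Let $T$ be a real symmetric matrix, $N$ a real orthogonal projection and $T_t:=T+\lambda tN$. Let $\xi,\zeta\in\ran N$ be real vectors.
\begin{itemize}
\item[(i)] If $0<s<1$, $E\in\mathbb{R}$ and $T_t-E$ is invertible for almost every $t$, then
\[
\int\bigl|\langle\xi,(T_t-E)^{-1}\zeta\rangle\bigr|^s\varrho(t)\,\dd t\leqslant\frac{C_s}{\lambda^s}\|\xi\|^s\|\zeta\|^s,\qquad C_s:=\frac{2\pi\kappa}{\cos(\pi s/2)}.
\]
\item[(ii)] For every Borel function $f:\mathbb{R}\to[0,\infty)$,
\[
\int\langle\xi,f(T_t)\xi\rangle\,\varrho(t)\,\dd t\leqslant\frac{\kappa}{\lambda}\|\xi\|^2\int f(E)\,\dd E.
\]
\end{itemize}
\end{lemma}

We write $G_b:=(H_b-E)^{-1}$ and $G_b(\x,\y):=\langle\delta_\x,G_b\delta_\y\rangle$. For each fixed real $E$ these inverses exist almost surely. Indeed, $\det(H_b-E)$ is a polynomial in $\omega$, and it is positive when all $\omega(a)$ are large.

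Let $\y\in\Cl$, let $a\in\Lambda$ with $a\leqslant y_1$, and let $E\in\mathbb{R}\setminus\sigma(H_{a+1})$. Put $\eta:=G_{a+1}\delta_\y$ if $a<y_1$, and $\eta:=0$ if $a=y_1$. The \emph{boundary kernel} $\phi=\phi_{a,\y}(E)$ is the real vector defined by
\begin{equation}\label{eq:phi}
\delta_\y=(H-E)\eta+\phi.
\end{equation}

\begin{lemma}\label{lem:kernel}
The kernel $\phi$ is supported in $\{\uu:u_1=a\}$ and does not depend on $\omega(a)$. It has the following properties:
\begin{align}
\|\phi\|_1&=\sum_{\vv:\,v_1=a+1}|\eta(\vv)| &&\text{if }a<y_1,\label{eq:norm}\\
G_b(\x,\y)&=\langle\delta_\x,G_b\,\phi\rangle &&\text{if }b\leqslant a=x_1\text{ and }E\notin\sigma(H_b),\label{eq:green}\\
\psi(\y)&=\langle\phi,\psi\rangle &&\text{if }H\psi=E\psi.\label{eq:eigen}
\end{align}
\end{lemma}

\begin{proof}
If $a=y_1$, then $\phi=\delta_\y$ and there is nothing to prove. Let $a<y_1$. Then $\phi$ vanishes on $\X_{a+1}$, while $\phi(\uu)=\sum_{\vv\sim\uu}\eta(\vv)$ for $\uu\notin\X_{a+1}$. The only edges leaving $\X_{a+1}$ join $(a+1,v_2,\dots,v_n)$ to $(a,v_2,\dots,v_n)$. So $\phi$ is obtained from the values of $\eta$ on $\{\vv:v_1=a+1\}$ by moving the first particle to $a$. This gives the support, the independence of $\omega(a)$, and \eqref{eq:norm}.

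For $b\leqslant a$, restricting \eqref{eq:phi} to $\X_b$ and applying $G_b$ gives $G_b\delta_\y=\eta+G_b\phi$. Since $\eta(\x)=0$ when $x_1=a$, this proves \eqref{eq:green}. Taking the inner product of \eqref{eq:phi} with $\psi$ proves \eqref{eq:eigen}.
\end{proof}

\begin{theorem}\label{thm:fm}
Let $0<s<1$ and $0<\nu<s\gamma$. Suppose that $\lambda$ is so large that
\begin{equation}\label{eq:lambda}
\frac{C_sK^s}{\lambda^s}\,\frac{e^\nu}{1-e^{\nu-s\gamma}}\leqslant1.
\end{equation}
Then for all $E\in I$, $\y\in\Cl$ and $a\in\Lambda$ with $a\leqslant y_1$,
\begin{equation}\label{eq:fm}
\EE\bigl[\|\phi_{a,\y}(E)\|_1^s\bigr]\leqslant e^{-\nu(y_1-a)}.
\end{equation}
\end{theorem}

\begin{proof}
We use downward induction on $a$, for all $\y$ at once. If $a=y_1$, both sides equal one. Let $a<y_1$, and assume the claim for all larger values of $a$.

Take $\w,\w'\in\Cl$ with $a<w_1\leqslant w_1'$. By \eqref{eq:green},
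\[
G_{a+1}(\w,\w')=\langle\delta_\w,G_{a+1}\,\phi_{w_1,\w'}\rangle.
\]
The vectors $\delta_\w$ and $\phi_{w_1,\w'}$ lie in $\ran N_{w_1}$ and do not depend on $\omega(w_1)$. We integrate over $\omega(w_1)$ with Lemma~\ref{lem:av}(i), and then use $\|\cdot\|\leqslant\|\cdot\|_1$ and the induction hypothesis. This gives
\begin{equation}\label{eq:G}
\EE\bigl[|G_{a+1}(\w,\w')|^s\bigr]\leqslant\frac{C_s}{\lambda^s}\,\EE\bigl[\|\phi_{w_1,\w'}\|_1^s\bigr]\leqslant\frac{C_s}{\lambda^s}\,e^{-\nu|w_1-w_1'|}.
\end{equation}
As $G_{a+1}$ is symmetric, the resulting bound holds for all $\w,\w'\in\Cl\cap\X_{a+1}$.

Since $\y\in\Cl$, Lemma~\ref{lem:l1} applies to $\eta=G_{a+1}\delta_\y$, with $b=a+1$. Choosing $\theta(\uu)=e^{-\gamma(u_1-a-1)}$ and using \eqref{eq:norm}, we find
\[
\|\phi_{a,\y}\|_1\leqslant K\sum_{\w\in\Cl\cap\X_{a+1}}e^{-\gamma(w_1-a-1)}\,|G_{a+1}(\w,\y)|.
\]
Now use the subadditivity of $r\mapsto r^s$ and \eqref{eq:G}. With $j=w_1-a-1$, we have $|w_1-y_1|\geqslant y_1-a-1-j$, and therefore
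\[
\EE\bigl[\|\phi_{a,\y}\|_1^s\bigr]\leqslant\frac{C_sK^s}{\lambda^s}\sum_{j\geqslant0}e^{-s\gamma j}\,e^{-\nu(y_1-a-1-j)}\leqslant e^{-\nu(y_1-a)}.
\]
The last step is \eqref{eq:lambda}.
\end{proof}

\section{From the boundary kernel to eigenfunction correlators}\label{sec:ec}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\gamma>\mu$, we can fix $s\in(0,1)$ with $\nu:=(2-s)\mu<s\gamma$. Choose $\lambda_0\geqslant2\kappa|I|$ so that \eqref{eq:lambda} holds for all $\lambda>\lambda_0$. None of these choices depends on $n$ or $\Lambda$.

\medskip
\noindent 1. \emph{Clustered configurations.} Let $\x,\y\in\Cl$. By symmetry we may assume $a:=x_1\leqslant y_1$. We condition on all random variables except $\omega(a)$. This fixes the finite set $\Sigma:=\sigma(H_{a+1})$ and, for $E\notin\Sigma$, the quantities
\[
m(E):=\|\phi_{a,\y}(E)\|_1,\qquad p_\uu(E):=\frac{|\langle\delta_\uu,\phi_{a,\y}(E)\rangle|}{m(E)}\quad(u_1=a).
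\]
We set $p_\uu(E):=0$ if $m(E)=0$. In either case $\sum_\uu p_\uu(E)\leqslant1$.

Let $(\psi_j)$ be an orthonormal eigenbasis of $H$, with eigenvalues $E_j$. Apply Lemma~\ref{lem:av}(ii) with $\xi=\delta_\x$ and $f=\mathbf{1}_\Sigma$. It shows that, almost surely, $\psi_j(\x)=0$ whenever $E_j\in\Sigma$. So only the indices in $J:=\{j:E_j\in I\setminus\Sigma\}$ contribute to the correlator. H\"older's inequality and $\sum_j|\psi_j(\y)|^2=1$ then give
\begin{equation}\label{eq:holder}
Q(\x,\y,I)\leqslant\sum_{j\in J}|\psi_j(\x)||\psi_j(\y)|\leqslant\Bigl(\sum_{j\in J}|\psi_j(\x)|^{2-s}|\psi_j(\y)|^s\Bigr)^{\frac1{2-s}}.
\end{equation}

For $j\in J$, define $\chi_j\geqslant0$ by
\[
\chi_j^2:=\sum_{\uu:\,u_1=a}\bigl(\delta_\x(\uu)+p_\uu(E_j)\bigr)|\psi_j(\uu)|^2.
\]
Clearly $|\psi_j(\x)|\leqslant\chi_j$. By \eqref{eq:eigen} and the Cauchy-Schwarz inequality,
\[
|\psi_j(\y)|\leqslant m(E_j)\sum_{\uu:\,u_1=a}p_\uu(E_j)|\psi_j(\uu)|\leqslant m(E_j)\,\chi_j.
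\]
Inserting both bounds in \eqref{eq:holder}, we obtain
\[
Q(\x,\y,I)^{2-s}\leqslant\sum_{j\in J}m(E_j)^s\chi_j^2=\sum_{\uu:\,u_1=a}\langle\delta_\uu,f_\uu(H)\,\delta_\uu\rangle,
\]
where $f_\uu:=m^s\,(\delta_\x(\uu)+p_\uu)$ on $I\setminus\Sigma$ and $f_\uu:=0$ elsewhere.

The functions $f_\uu$ do not depend on $\omega(a)$, and $\sum_\uu f_\uu\leqslant2m^s$. Every $\delta_\uu$ in the sum lies in $\ran N_a$. We may therefore integrate each term over $\omega(a)$ with Lemma~\ref{lem:av}(ii), and then average over the other variables. By Theorem~\ref{thm:fm},
\[
\EE\bigl[Q(\x,\y,I)^{2-s}\bigr]\leqslant\frac{2\kappa}{\lambda}\int_I\EE\bigl[m(E)^s\bigr]\,\dd E\leqslant e^{-(2-s)\mu|x_1-y_1|}.
\]
Jensen's inequality now yields
\begin{equation}\label{eq:cluster}
\EE\bigl[Q(\x,\y,I)\bigr]\leqslant e^{-\mu|x_1-y_1|}\qquad\text{for all }\x,\y\in\Cl.
\end{equation}

\medskip
\noindent 2. \emph{General configurations.} Let $\x,\y\in\X$ and $E\in\sigma(H)\cap I$. Apply Lemma~\ref{lem:l1} with $b=-L$, $\psi=P_E\delta_\y$ and $\theta(\uu)=e^{-\mu d(\x,\uu)}$. Keeping only the term $\uu=\x$ on the left and summing over $E$, we get
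\[
Q(\x,\y,I)\leqslant K\sum_{\w\in\Cl}e^{-\mu d(\x,\w)}\,Q(\w,\y,I).
\]
By symmetry, the same holds in the second argument. Use this bound once for each argument that is not clustered, take expectations and insert \eqref{eq:cluster}. The result is \eqref{eq:main} with $C=K^2$.
\end{proof}

\appendix

\section{Proof of the averaging bounds}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:av}]
Let $0\neq\xi\in\ran N$ with $\|\xi\|\leqslant1$, and fix $z$ with $\im z>0$. For complex $t$ with $\im t\leqslant0$ and any vector $\varphi$,
\begin{equation}\label{eq:im}
\im\langle(T_t-z)\varphi,\varphi\rangle=\lambda\,|\im t|\,\|N\varphi\|^2+(\im z)\,\|\varphi\|^2.
\end{equation}
(The inner product is linear in its second argument.) Hence $\|(T_t-z)^{-1}\|\leqslant1/\im z$, and the rational function
\[
\Gamma(t):=\langle\xi,(T_t-z)^{-1}\xi\rangle
\]
is bounded on the closed lower half-plane. For $\varphi=(T_t-z)^{-1}\xi$, the left side of \eqref{eq:im} equals $\im\Gamma(t)$. Thus $\im\Gamma(t)>0$. Moreover $|\Gamma(t)|=|\langle\xi,N\varphi\rangle|\leqslant\|N\varphi\|$, so \eqref{eq:im} at $t=-i$ gives $|\Gamma(-i)|\geqslant\lambda|\Gamma(-i)|^2$. That is, $|\Gamma(-i)|\leqslant1/\lambda$.

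For $0<s\leqslant1$, put $h_s:=\re[(-i\Gamma)^s]$, using the principal branch. This function is bounded and harmonic in the lower half-plane, and continuous up to the real axis. Since $\re(-i\Gamma)>0$, it satisfies $h_s\geqslant\cos(\pi s/2)|\Gamma|^s\geqslant0$. The Poisson formula at the point $-i$ gives
\begin{equation}\label{eq:poisson}
\int h_s(t)\,\varrho(t)\,\dd t\leqslant\kappa\int\frac{h_s(t)}{1+t^2}\,\dd t=\pi\kappa\,h_s(-i)\leqslant\frac{\pi\kappa}{\lambda^s}.
\end{equation}

\noindent (i) By scaling, we may take $\xi$ and $\zeta$ to be unit vectors. For $s<1$, \eqref{eq:poisson} says that $\int|\Gamma|^s\varrho\,\dd t\leqslant C_s/(2\lambda^s)$. The matrix $R=(T_t-z)^{-1}$ equals its transpose, so
\[
\langle\xi,R\zeta\rangle=\langle\xi_+,R\xi_+\rangle-\langle\xi_-,R\xi_-\rangle,\qquad\xi_\pm:=\tfrac12(\xi\pm\zeta).
\]
Both $\xi_\pm$ lie in $\ran N$ and have norm at most one. This proves (i) with $z$ in place of $E$. Let $z=E+i\varepsilon$ with $\varepsilon\downarrow0$, and apply Fatou's lemma.

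\medskip
\noindent (ii) We may take $\|\xi\|=1$. Let $\tau$ be the spectral measure of $T_t$ in the vector $\xi$, averaged over $t$ with density $\varrho$. Since $h_1=\im\Gamma$, the bound \eqref{eq:poisson} with $s=1$ and $z=E+i\varepsilon$ reads
\[
\frac1\pi\int\frac{\varepsilon}{(E'-E)^2+\varepsilon^2}\,\tau(\dd E')\leqslant\frac{\kappa}{\lambda}.
\]
As a function of $E$, the left side is the density of a measure that converges weakly to $\tau$ as $\varepsilon\downarrow0$. Hence $\tau(\dd E)\leqslant(\kappa/\lambda)\,\dd E$, which is (ii).
\end{proof}

\end{document}
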